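# Random walk Pólya urns with arbitrary steps: a distribution-free limit theorem and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rescaled colour distribution of a random walk Pólya urn is known to converge almost surely when the steps have finite variance or lie in a normal domain of strictly stable attraction. We remove all assumptions on the steps. On any Polish abelian group, the urn with $n$ balls is almost surely close to the continuous-time walk at time $\log n$, uniformly over any translation-invariant Vapnik–Chervonenkis (VC) class. The expected error has the optimal order $(\log n)^{-1/2}$, with a constant independent of the step law, and we identify its leading term. On the line we prove an almost sure stable local limit theorem and find exact almost sure rates, which change regime at index 1.

## 1. Introduction

Let $G$ be a Polish abelian group, for example $\mathbb R^d$. Let $\Delta,\Delta_1,\Delta_2,\dots$ be i.i.d. with law $\nu$. Independently, let $U_n$ be uniform on $\{1,\dots,n-1\}$. Put
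$$X_1=\Delta_1,\qquad X_n=X_{U_n}+\Delta_n,\qquad M_n=\frac1n\sum_{k\le n}\delta_{X_k}.$$
Let $S_t$ be the random walk making $\nu$-steps at rate one, and let $P_t=e^{-t}\sum_j t^j\nu^{*j}/j!$ be its law.

### Previous results

Bandyopadhyay and Thacker [2] introduced random walk urns and proved convergence in probability. On $\mathbb R^d$, almost sure weak convergence of the rescaled urn was proved:

- by Mailler and Marckert [15], assuming an exponential moment;
- by Janson [11], assuming a second moment;
- by Blanc-Renaudie [6], assuming that $n^{-\alpha}(\Delta_1+\dots+\Delta_n)$ converges in law.

To my knowledge, the last two are the most general almost sure results for this urn. Neither gives a rate.

The rates I know of concern Gaussian limits. For bounded steps, [3] gives a Berry–Esseen bound for the expected urn. For lattice steps with exponential moments, Kabluchko, Marynych and Sulzbach [12] give almost sure Edgeworth expansions. For supercritical branching random walks, see [4, 18] for almost sure limit theorems and [7, 10] for exact rates under moment assumptions.

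### New results

Call a class $\mathcal C$ of Borel sets *admissible* if it is translation invariant and each member is a pointwise limit of a sequence from a fixed countable subclass. Closed half-spaces, boxes and balls form admissible classes of finite VC dimension. Write
$$\|\eta\|=\sup_{A\in\mathcal C}|\eta(A)|,\qquad D_n=\|M_n-P_{\log n}\|.$$

Regard $U_n$ as the parent of $n$. Let $w_{k,m}$ be the proportion of the balls $1,\dots,m$ that descend from $k$, counting $k$ itself. Put
$$w_k=\lim_m w_{k,m},\qquad L_m=\sum_{k\le m}w_{k,m},\qquad Y=\lim_m(L_m-\log m),$$
$$\Xi=\sum_{k\ge1}w_k(\delta_{\Delta_k}-\nu)+Y(\nu-\delta_0).$$
These limits are justified in Section 2.

**Theorem 1.** Let $\mathcal C$ be admissible, with VC dimension $V$. If $V<\infty$, there is a constant $C$ depending only on $V$ such that, for every step law $\nu$ and every $N\ge3$,

$$\text{(a)}\qquad \mathbb E\sup_{n\ge N}D_n\le \frac{C}{\sqrt{\log N}},$$

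$$\text{(b)}\qquad \mathbb E\sup_{n\ge N}\|M_n-P_{\log n}-\Xi*P_{\log n}\|\le C\,\frac{(\log\log N)^2}{\log N}.$$

In particular, $D_n\to0$ almost surely. Conversely, if $V=\infty$, then $\liminf_n\sup_\nu\mathbb E D_n\ge1/6$.

**Corollary 2.** Let $\nu$ be any law on $\mathbb R^d$. Almost surely, the following holds simultaneously for all sequences of affine maps $\theta_n:\mathbb R^d\to\mathbb R^d$ and along all subsequences: the image of $M_n$ under $\theta_n$ converges weakly if and only if the image of $P_{\log n}$ does, and the limits agree.

The theorem of [6] is the case $\theta_n(x)=x/(\log n)^\alpha$. The corollary also covers non-normal domains of attraction, stable limits that need centring, operator-stable limits and subsequential limits.

In the next two theorems $G=\mathbb R$ and $\mathcal C=\{(-\infty,x]:x\in\mathbb R\}$, so $D_n$ is the Kolmogorov distance.

**Theorem 3.** There is an absolute constant $C$ such that $\mathbb E\sup_n\sqrt{\log n}\,D_n\le C$ for every $\nu$. Moreover, $\sqrt{\log n}\,D_n$ converges almost surely. The limit is positive if $0<\mathbb E\Delta^2<\infty$, and zero otherwise.

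Thus the order in Theorem 1(a) is optimal. Now suppose that

**(S)** $(S_t-b_t)/a_t$ converges in law to a nondegenerate stable law, with index $\kappa\in(0,2]$ and density $g$.

Call a bounded half-open interval $J$ *allowed* if either the support of $\nu$ generates a dense subgroup, or it generates $|J|\mathbb Z$.

**Theorem 4.** Assume (S), and write $t=\log n$. Each of the following holds almost surely.

(a) For an allowed interval $J$, uniformly in $x$,
$$a_tM_n(x+J)=|J|\,g\big((x-b_t)/a_t\big)+o(1).$$

(b) If $\kappa>1$, then $Z=\lim_n\big(\frac1n\sum_{k\le n}X_k-\mathbb E\Delta\,\log n\big)$ exists and is nonzero. Uniformly in $x$,
$$a_t(M_n-P_t)(-\infty,x]=-Z\,g\big((x-b_t)/a_t\big)+o(1).$$
Hence $a_tD_n\to|Z|\max g$.

(c) Suppose that $\kappa<1$, or that $\kappa=1$, $a_t=t$ and $b_t=0$. For nondecreasing $\psi:[1,\infty)\to(0,\infty)$,
$$\limsup_{n\to\infty}\frac{tD_n}{\psi(t)}=\begin{cases}0&\text{if }\int_1^\infty\frac{dx}{x\psi(x)}<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$

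Parts (b) and (c) cover every nondegenerate one-dimensional case of the hypothesis of [6]. We do not determine the exact rate for other normalisations at $\kappa=1$.

Lemma 5 below is a uniform version of the resampling argument of [6]. The main new ingredients are Lemmas 6 and 7. They combine the Mecke formula with VC duality to show that $P_t$ smooths at a rate that does not depend on $\nu$.

## 2. Preliminaries

In Sections 2–4, constants depend only on $V$, which is finite except in the proof of the converse. Let $\mathcal F_m$ be generated by the $U_k,\Delta_k$ with $k\le m$, and let $H_m=\sum_{k\le m}1/k$.

### Convolution

Write $|\cdot|_1$ for the total variation norm. Translation invariance gives
$$\|\eta*\lambda\|\le\|\eta\|\,|\lambda|_1. \tag{1}$$
In particular $\|\eta*P_t\|$ is nonincreasing in $t$. By (1), convolution with a measure extends to $\|\cdot\|$-limits of signed measures, viewed as bounded functions on $\mathcal C$. We interpret $\Xi$ in this sense.

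Put $\Gamma=\nu-\delta_0$, so that $\frac d{ds}P_s=\Gamma*P_s$. We have
$$|\Gamma*P_s|_1\le\mathbb E|\mathrm{Poi}(s)/s-1|\le s^{-1/2},$$
and hence $|\Gamma*\Gamma*P_s|_1\le2/s$. Therefore, for $u\ge0$,
$$|P_{s+u}-P_s|_1\le u/\sqrt s,\qquad |P_{s+u}-P_s-u\Gamma*P_s|_1\le u^2/s. \tag{2}$$

If $\Pi$ is a Poisson process of intensity $s\nu$, the sum $S$ of its points has law $P_s$. For bounded measurable $\varphi$, the Mecke formula [13, Theorem 4.1] gives
$$\mathbb E\int\varphi(S,x)\,\Pi(dx)=s\int\mathbb E\,\varphi(S+x,x)\,\nu(dx). \tag{3}$$

### Empirical processes

Call a class of functions bounded by 1 *$K$-polynomial* if, for every probability measure $Q$ and every $\varepsilon\in(0,1]$, it can be covered by $(K/\varepsilon)^K$ balls of radius $\varepsilon$ in $L^2(Q)$. We use three standard facts.

**(E1)** A VC class is $K$-polynomial, with $K$ depending only on its dimension [19, Theorem 2.6.4]. By symmetrisation and Dudley's entropy bound, i.i.d. variables $\xi_k$ of any law $\lambda$ satisfy
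$$\mathbb E\Big\|\sum_kc_k(\delta_{\xi_k}-\lambda)\Big\|\le C\Big(\sum_kc_k^2\Big)^{1/2}.$$

**(E2)** The dual class, consisting of the sets $\{A\in\mathcal C:z\in A\}$ for $z\in G$, has VC dimension less than $2^{V+1}$ [1]. Suppose $\omega\mapsto A(\omega)\in\mathcal C$ is measurable and takes finitely many values, and $\sigma(\omega)=\pm1$ is measurable. It follows that the finite class of functions
$$f_z(\omega)=\sigma(\omega)\mathbf 1\{z\in A(\omega)\},\qquad z\in G,$$
is $K$-polynomial with $K=K(V)$.

**(E3)** [8, Corollary 5.1] Let $\mathcal G$ be a finite class such that $\mathcal G/b$ is $K$-polynomial. Suppose $\nu(\varphi)=0$ and $\nu(\varphi^2)\le\rho^2\le b^2$ for $\varphi\in\mathcal G$. Then
$$\mathbb E\max_{\varphi\in\mathcal G}\Big|\sum_{i\le R}\varphi(\Delta_i)\Big|\le C_K\Big(\rho\sqrt{R\log(eb/\rho)}+b\log(eb/\rho)\Big).$$

### The tree

The genealogy is a random recursive tree, independent of the steps, as in [2, 11, 15]. Write $k\preceq v$ if $v$ descends from $k$ or equals $k$.

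For $m\ge k$, $w_{k,m}$ is the classical Pólya martingale started at $1/k$. Its increment from $m$ to $m+1$ has variance at most $1/(k(m+1)^2)$. Hence
$$\mathbb E w_{k,m}=\frac1k,\qquad \mathbb E w_{k,m}^2\le\mathbb E w_k^2\le\frac2{k^2},\qquad \mathbb E(w_k-w_{k,m})^2\le\frac1{km}. \tag{4}$$

The number $h_v=\#\{k:k\preceq v\}$ is distributed as 1 plus a sum of independent Bernoulli$(1/i)$ variables, $i<v$. Since $L_m=\frac1m\sum_{v\le m}h_v$, the sequence $L_m-H_m$ is a martingale (cf. [14]). Its $m$th increment has variance at most $H_m/m^2$. So $Y$ exists almost surely and in $L^2$, and
$$\mathbb E|Y-L_m+\log m|\le Cm^{-1/3}.$$

Put
$$\Xi_m=\sum_{k\le m}w_{k,m}(\delta_{\Delta_k}-\nu)+(L_m-\log m)\Gamma .$$
Apply (E1) conditionally on the tree and use (4). This shows that the series defining $\Xi$ converges in mean for $\|\cdot\|$, and that
$$\mathbb E\|\Xi\|\le C,\qquad \mathbb E\|\Xi-\Xi_m\|\le Cm^{-1/3}. \tag{5}$$

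## 3. Three estimates

**Lemma 5.** If $m$ is a cube, then
$$\mathbb E\sup_{n\ge m}\|M_n-M_m*P_{\log(n/m)}\|\le Cm^{-1/3}.$$

*Proof.* Let $a=j^3$, $b=(j+1)^3$, $p=1-a/b$ and $\tau=\log(b/a)$. Then $p\le\tau\le3/j$.

For $a<k\le b$, set $U'_k=U_k$ if $U_k\le a$. Otherwise let $U'_k$ be a fresh uniform element of $\{1,\dots,a\}$. Given $\mathcal F_a$, the variables $X'_k=X_{U'_k}+\Delta_k$ are i.i.d. with law $M_a*\nu$. Also $\mathbb P(X'_k\ne X_k)\le p$. By (E1),
$$\mathbb E\|M_b-M_a*((1-p)\delta_0+p\nu)\|\le p^2+C\sqrt{b-a}/b\le Cj^{-2}.$$
Since $e^{-\tau}=1-p$, we have $|(1-p)\delta_0+p\nu-P_\tau|_1\le\tau^2$. Thus $\zeta_j=M_b-M_a*P_\tau$ satisfies $\mathbb E\|\zeta_j\|\le Cj^{-2}$.

For $a\le n<b$, both $|M_n-M_a|_1$ and $|P_{\log(n/a)}-\delta_0|_1$ are at most $6/j$. Telescoping and (1) bound the supremum in the lemma by $12m^{-1/3}+\sum_{j\ge m^{1/3}}\|\zeta_j\|$. ∎

In the next two proofs, monotone convergence lets us replace $\mathcal C$ in the norm by a finite subclass. Maximising sets and signs can then be chosen measurably.

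**Lemma 6.** For $s\ge1$ and $c\in\mathbb R^\ell$, with $\ell^p$ norms $|c|_p$,
$$\mathbb E\Big\|\sum_{k\le\ell}c_k(\delta_{\Delta_k}-\nu)*P_s\Big\|\le C|c|_2\sqrt{\frac{\log2\ell}s}+C|c|_1\frac{\log2\ell}s .$$

*Proof.* Assume $c\neq0$. For $\omega=(\Delta_1,\dots,\Delta_\ell)$, choose a set $A(\omega)$ and a sign $\sigma(\omega)$ attaining the norm, and define $f_z$ as in (E2). Let $\pi=\nu^{\otimes\ell}$, and let $\pi_{k,x}$ be $\pi$ with its $k$th factor replaced by $\delta_x$. Put
$$\varphi_z(x)=\sum_kc_k(\pi_{k,x}-\pi)(f_z).$$
In the $k$th term of the expectation to be bounded, condition on $\Delta_k=x$. With $\Pi$ and $S$ as in (3), that expectation equals
$$\int\mathbb E\,\varphi_{S+x}(x)\,\nu(dx)=\frac1s\,\mathbb E\,\Pi(\varphi_S)\le\frac1s\,\mathbb E\max_z|\Pi(\varphi_z)|. \tag{6}$$

We check the hypotheses of (E3). Clearly $\nu(\varphi_z)=0$ and $|\varphi_z|\le b:=2|c|_1$.

The functions $\mathbb E[f_z\mid\Delta_k]-\mathbb Ef_z$ are the projections of $f_z$ on mutually orthogonal subspaces of $L^2(\pi)$. Their squared norms therefore sum to at most 1. By Cauchy–Schwarz, $\nu(\varphi_z^2)\le|c|_2^2$.

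Given a probability measure $Q$ on $G$, define the probability measure
$$Q'=\sum_k\frac{|c_k|}b\Big(\pi+\int\pi_{k,x}\,Q(dx)\Big).$$
Jensen's inequality gives $\|\varphi_z-\varphi_{z'}\|_{L^2(Q)}\le b\|f_z-f_{z'}\|_{L^2(Q')}$. By (E2), the class $\{\varphi_z/b\}$ is $K$-polynomial for some $K=K(V)$.

Now apply (E3) in (6), conditionally on the number $R$ of points of $\Pi$, with $\rho=|c|_2$. The lemma follows because $b/\rho\le2\sqrt\ell$ and $\mathbb E\sqrt R\le\sqrt s$. ∎

**Lemma 7.** For $s\ge1$,
$$I:=\iint\|(\delta_x-\delta_0)*(\delta_y-\delta_0)*P_s\|\,\nu(dx)\,\nu(dy)\le C/s.$$

*Proof.* For $\omega=(x,y)$, choose a set and a sign attaining the norm, and define $f_z(x,y)$ as in (E2). Let $\Pi,\Pi'$ be independent Poisson processes of intensity $s\nu/2$, and let $S$ be the sum of all their points. Then
$$I=\iint\mathbb E\big[f_{S+x+y}-f_{S+x}-f_{S+y}+f_S\big](x,y)\,\nu(dx)\,\nu(dy).$$
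Put $\tilde\Pi=\Pi-s\nu/2$ and $\tilde\Pi'=\Pi'-s\nu/2$. Applying (3) to each process gives
$$(s/2)^2I=\mathbb E(\tilde\Pi\otimes\tilde\Pi')(f_S)\le\mathbb E\max_z|(\tilde\Pi\otimes\tilde\Pi')(f_z)|.$$

By Jensen's inequality, we may replace each compensator $s\nu/2$ by a further independent copy of the process. The right side is then at most
$$\mathbb E\max_z\Big|\sum_{i\le R}\sum_{j\le R'}\epsilon_i\epsilon'_jf_z(x_i,y_j)\Big|.$$
Here $R,R'$ are Poisson$(s)$, the $x_i,y_j$ have law $\nu$, the $\epsilon_i,\epsilon_j'$ are uniform signs, and all are independent.

Condition on everything except the signs. Khintchine's inequality, used twice together with Minkowski's inequality, gives
$$\Big\|\sum_{i,j}\epsilon_i\epsilon'_j\beta_{ij}\Big\|_{L^q}\le q\Big(\sum_{i,j}\beta_{ij}^2\Big)^{1/2},\qquad q\ge2.$$
So the process has subexponential increments for the Euclidean distance between the matrices $(f_z(x_i,y_j))_{i,j}$. These matrices have norm at most $\sqrt{RR'}$. By (E2), they can be covered by $(K/\varepsilon)^K$ balls of radius $\varepsilon\sqrt{RR'}$.

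Subexponential chaining [19, Corollary 2.2.5] bounds the conditional expectation by
$$C\sqrt{RR'}\Big(1+\int_0^1K\log(K/\varepsilon)\,d\varepsilon\Big)\le C\sqrt{RR'}.$$
Since $\mathbb E\sqrt{RR'}\le s$, we obtain $s^2I\le Cs$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

We first show that
$$\mathbb E\|\Xi*P_s\|\le C/\sqrt s,\qquad s\ge1. \tag{7}$$
Split the series into blocks $2^j\le k<2^{j+1}$. By (4), the vector $c$ of weights in block $j$ satisfies $\mathbb E|c|_1\le1$ and $\mathbb E|c|_2\le C2^{-j/2}$. Condition on the tree. Use Lemma 6 for $j\le\log_2s$ and (E1) for the remaining terms. This gives
$$\mathbb E\|\Xi*P_s\|\le C\sum_{0\le j\le\log_2s}\Big(\sqrt{\frac{j+1}{2^js}}+\frac{j+1}s\Big)+\frac{C+\mathbb E|Y|}{\sqrt s},$$
which proves (7).

**Part (b).** By (5), we may assume that $T=\log N$ is large. Put $m=\lceil T\rceil^3$ and $u=\log m$. For $n\ge N$, put $t=\log n$ and $s=t-u\ge T/2$. Write $\approx$ when the difference satisfies $\mathbb E\sup_{n\ge N}\|\cdot\|\le Cu^2/T$.

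Lemma 5 and (2) give
$$M_n\approx M_m*P_s,\qquad P_t\approx P_s+u\Gamma*P_s .$$

Telescoping twice gives the identity
$$\delta_{x_1+\dots+x_h}-\delta_0-\sum_i(\delta_{x_i}-\delta_0)=\sum_{i<j}\delta_{x_1+\dots+x_{i-1}}*(\delta_{x_i}-\delta_0)*(\delta_{x_j}-\delta_0).$$
Apply it to the steps along the ancestral line of each $v\le m$, average over $v$, and convolve with $P_s$. By (1), each term on the right then has norm at most
$$\|(\delta_{x_i}-\delta_0)*(\delta_{x_j}-\delta_0)*P_{T/2}\|,$$
for every $n\ge N$. The steps are independent of the tree, and $\mathbb Eh_v^2\le Cu^2$. Hence Lemma 7 yields
$$M_m*P_s\approx P_s+\sum_{k\le m}w_{k,m}(\delta_{\Delta_k}-\delta_0)*P_s.$$

Combining these relations and using (5), we get
$$M_n-P_t\approx\Xi_m*P_s\approx\Xi*P_s.$$
Finally, (1) and (2) give $\|\Xi*(P_t-P_s)\|\le2uT^{-1/2}\|\Xi*P_{T/4}\|$. So $\Xi*P_s\approx\Xi*P_t$ by (7). This proves (b).

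**Part (a)** follows from (b), (7) and the monotonicity of $\|\Xi*P_t\|$.

**The converse.** Suppose $V=\infty$. By translation invariance, $\mathcal C$ shatters a set $E\cup\{0\}$ with $0\notin E$ and $|E|=n^2$. Take
$$p=1/(2\log n),\qquad \nu=(1-p)\delta_0+p\,\mathrm{Unif}(E).$$
Choose $A\in\mathcal C$ whose trace on $E\cup\{0\}$ is $E\setminus\{\Delta_1,\dots,\Delta_n\}$.

Paths with exactly one nonzero step give $P_{\log n}(A)\ge\frac12e^{-1/2}(1-1/n)$. A ball $v\le n$ with $X_v\in A$ has at least two nonzero ancestral steps, so
$$\mathbb EM_n(A)\le\tfrac12p^2\max_{v\le n}\mathbb Eh_v^2\longrightarrow\tfrac18.$$
Since $\frac12e^{-1/2}-\frac18>\frac16$, the proof is complete. ∎

**Proof of Corollary 2.** Let $\mathcal C$ be the class of closed half-spaces, and work on the event $D_n\to0$. For every linear functional $\ell$, the images of $M_n$ and $P_{\log n}$ under $\ell\circ\theta_n$ are within Kolmogorov distance $D_n$. Apply the Cramér–Wold theorem. ∎

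## 5. Proofs of Theorem 3 and Theorem 4(a), (b)

From now on $G=\mathbb R$ and $\mathcal C$ is the class of half-lines. Put $F(x)=\Xi(-\infty,x]$ and $F_m(x)=\Xi_m(-\infty,x]$. By (5), $F$ is almost surely a uniform limit of a subsequence of $(F_m)$, so it is càdlàg.

Summing Theorem 1(b) over $N=\lceil e^{2^i}\rceil$ gives, with $t=\log n$,
$$\sup_x\Big|(M_n-P_t)(-\infty,x]-\int F(x-z)\,P_t(dz)\Big|\le R_n, \tag{8}$$
where $\mathbb E\sup_n(\log n)^\beta R_n\le C_\beta$ for every $\beta\in(0,1)$.

Let $p(r)=\mathbb P(|\Delta|>r)$ and $F^*(r)=\sup_{x\notin[-r,r)}|F(x)|$. We claim that
$$\mathbb EF^*(r)\le Cp(r)\log(e/p(r)), \tag{9}$$
and that the same bound holds for each $F_m$.

Indeed, for $x\notin[-r,r)$ we have $|(\delta_y-\delta_0)(-\infty,x]|\le\mathbf 1\{|y|>r\}$. The first $K$ terms of the series and the multiple of $\Gamma$ therefore contribute at most $(2H_K+C)p(r)$ in mean. The other terms contribute at most $CK^{-1/2}$, by (E1) and (4). Take $K=\lceil p(r)^{-2}\rceil$, or let $K\to\infty$ if $p(r)=0$.

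### Proof of Theorem 3

Let $Q_t(r)=\sup_xP_t(x-r,x+r]$. We use two classical concentration estimates [16, Chapter III]. For $r>0$,
$$Q_t(r)\le C\big(t\,\mathbb P(|\Delta|\ge r)\big)^{-1/2}$$
with $C$ absolute. If $\mathbb E\Delta^2=\infty$, then $Q_t(r)=o(t^{-1/2})$ for fixed $r$.

Put $r_i=\min\{r\ge0:p(r)\le2^{-i}\}$, so that $r_0=0$. Either $r_i=0$ or $\mathbb P(|\Delta|\ge r_i)\ge2^{-i}$. In both cases $\sqrt t\,Q_t(r_i)\le C2^{i/2}$.

By (9), $\mathbb EF^*(r_i)\le C(i+1)2^{-i}$. In particular $F^*(r_i)\to0$ almost surely, so
$$|F|\le\sum_{i\ge0}F^*(r_i)\mathbf 1_{[-r_{i+1},r_{i+1})}.$$
Therefore
$$\sqrt t\,\|\Xi*P_t\|\le\sum_iF^*(r_i)\sqrt t\,Q_t(r_{i+1})\le C\sum_i2^{i/2}F^*(r_i).$$
The right side does not depend on $t$ and has mean at most $C$. With (8), this proves the first assertion.

If $\mathbb E\Delta^2=\infty$, the middle sum tends to 0 by dominated convergence. If $\nu=\delta_0$, then $D_n=0$. In the remaining case (S) holds with $a_t=\sqrt t$, and Theorem 4(b) applies. ∎

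### Consequences of (S)

Constants may now depend on $\nu$ and on the normalisation. We use the following standard facts [5, §§8.3–8.4], [17].

The function $a_t$ is regularly varying with index $1/\kappa$. We have $\mathbb E|\Delta|^q<\infty$ for $0<q<\kappa$. The density $g$ is bounded and Lipschitz. For allowed $J$, the local limit theorems of Gnedenko and Stone give, uniformly in $x$,
$$a_tP_t(x+J)=|J|\,g\big((x-b_t)/a_t\big)+o(1). \tag{10}$$
These theorems are applied to the law $P_1$, which has an atom at 0. Non-integer times follow by convolving with the tight family $(P_r)_{r\le1}$.

### Proof of Theorem 4(a)

Let $T$ run over the powers of 2. Fix an integer $q>1/\kappa$, and put $m=T^{3q}$ and $u=\log m$. By Lemma 5 and Borel–Cantelli, almost surely and uniformly for $t=\log n\in[T,2T]$,
$$\|M_n-P_t-(M_m-P_u)*P_{t-u}\|=o(1/a_T).$$
Apply (10) at time $t-u$. Since $g$ is bounded and Lipschitz and $M_m-P_u$ has mass zero,
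$$a_T\sup_x|(M_n-P_t)(x+J)|\le C\int\min(1,|y|/a_T)\,(M_m+P_u)(dy)+o(1).$$
By subadditivity of the integrand, the integral has mean at most
$$Cu\,\mathbb E\min(1,|\Delta|/a_T)\le Cu\,a_T^{-\kappa/2}.$$
This is summable over dyadic $T$, so the integral tends to 0 almost surely. Now use (10) at time $t$. ∎

### Proof of Theorem 4(b)

Since $\Delta$ has a moment of order greater than 1, (9) gives $\sum_{r\in\mathbb N}F^*(r)<\infty$ almost surely.

On bounded intervals, $F$ is a uniform limit of step functions built on allowed intervals. In the lattice case it is itself such a function. By (10), $a_tP_t$ gives uniformly bounded mass to unit intervals. Truncating $F$ and applying (10) therefore yields, uniformly in $x$,
$$a_t\int F(x-z)\,P_t(dz)=g\big((x-b_t)/a_t\big)\int F(y)\,dy+o(1).$$
In (8), $a_tR_n\to0$ because $1/\kappa<1$. It remains to show that $\int F=-Z\neq0$.

Let $\mu=\mathbb E\Delta$. Direct computation gives
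$$-\int F_m=\frac1m\sum_{k\le m}X_k-\mu\log m.$$
By (5), (9) and dominated convergence, $\mathbb E\int|F_m-F|\to0$. So the martingale $\frac1m\sum_{k\le m}X_k-\mu H_m$ converges in $L^1$, hence almost surely. Thus $Z$ exists and equals $-\int F$.

Write $Z=\Delta_1+Z^\circ$, where $Z^\circ$ is independent of $\Delta_1$. We use the standard decomposition for path lengths (cf. [9]). Cutting the edge between balls 1 and 2 leaves two independent recursive trees, and gives
$$Z^\circ=(1-W)Z'+W(Z''+\Delta_2)+\mu\big(W\log W+(1-W)\log(1-W)\big).$$
Here $W=w_2$ is uniform on $(0,1)$, $Z'$ and $Z''$ are copies of $Z^\circ$, and $W,Z',Z'',\Delta_2$ are independent.

If $\mu\ne0$, the right side is strictly convex or strictly concave in $W$, so $Z^\circ$ has no atoms. If $\mu=0$, it is affine in $W$, so
$$\mathbb P(Z^\circ=z)=\mathbb P(Z^\circ=z)\,\mathbb P(Z''+\Delta_2=z).$$
In this case $\Delta$ is nonconstant, so the last factor is less than 1. Again $Z^\circ$ has no atoms. Hence $Z\ne0$ almost surely. ∎

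## 6. Proof of Theorem 4(c)

Let $T$ run over the powers of 2, and put $m=T^6$, $u=\log m$ and $a=a_T$. The integral in the theorem converges exactly when $\sum_T1/\psi(T)<\infty$.

By Lemma 5 and Borel–Cantelli, almost surely and uniformly in $n\ge m$,
$$D_n=\|(M_m-P_u)*P_{\log n-u}\|+o(1/T). \tag{11}$$

We use the convergence criterion for infinitely divisible laws and, when $\kappa<1$, Karamata's theorem. For large $t$ they give $a_t\ge t$ and
$$\mathbb P(|\Delta|>5a_t)\ge\frac ct,\qquad \mathbb E\min\Big(1,\frac{\Delta^2}{a_t^2}\Big)\le\frac Ct,\qquad \big|\mathbb E[\Delta;|\Delta|\le a_t]\big|\le\frac{Ca_t}t. \tag{12}$$
Moreover, $\mathbb E\min(1,|\Delta|/a_t)$ is $O(1/t)$ if $\kappa<1$, and $O((\log t)/t)$ if $\kappa=1$.

Let $\mathcal Lf=\mathbb Ef(\cdot+\Delta)-f$ be the generator of the walk. Taylor's formula and (12) give
$$\|\mathcal Lf\|_{L^p}\le\frac CT\big(\|f\|_{L^p}+a\|f'\|_{L^p}+a^2\|f''\|_{L^p}\big),\qquad p=1,\infty. \tag{13}$$

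### The convergent case

Replacing $\psi(x)$ by $\min(\psi(x),\log^2(2x))$ preserves convergence, so we assume $\psi(x)\le\log^2(2x)$. Monotonicity and summability imply $\log T=o(\psi(T))$. Hence $L_m=o(\psi(T))$ almost surely.

By (11) and (1), it suffices to prove that almost surely
$$\|(M_m-P_u)*P_{T/2}\|=o(\psi(T)/T). \tag{14}$$

**Step 1: smoothing.** The function $1-\operatorname{Re}\hat\nu$ is regularly varying at 0 with index $\kappa$, and is of order $1/T$ at $1/a$. By Potter's bounds, there is $\varepsilon_0>0$ with
$$|\hat P_{T/2}(\theta)|\le\exp(-c|a\theta|^{\kappa/2})\qquad\text{for }1/a\le|\theta|\le\varepsilon_0.$$

Fix a probability density $\gamma$ with finite first moment and Fourier transform supported in $[-\varepsilon_0,\varepsilon_0]$. Let $\Phi$ be the distribution function of $P_{T/2}*\gamma$. Fourier inversion gives $|\Phi'|\le C/a$ and $|\Phi''|\le C/a^2$.

By (10), an interval of length $r$ has $P_{T/2}$-mass at most $C(1+r)/a$. Hence $\|P_{T/2}*\gamma-P_{T/2}\|\le C/T$. By (13),
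$$\Big|\int\Phi(x-y)\,P_u(dy)-\Phi(x)\Big|\le Cu/T.$$
So the left side of (14) is at most
$$\frac{Cu}T+\sup_x\Big|\frac1m\sum_{v\le m}\Phi(x-X_v)-\Phi(x)\Big|.$$

Put $\Delta'_k=\Delta_k\mathbf 1\{|\Delta_k|\le a\}$. Replace $X_v$ by $\sum_{k\preceq v}\Delta_k'$, at a cost of at most $\sum_{k\preceq v}\mathbf 1\{|\Delta_k|>a\}$, and expand $\Phi$ to second order. The supremum is at most a constant times
$$\sum_{k\le m}w_{k,m}\min\Big(1,\frac{\Delta_k^2}{a^2}\Big)+\frac1a\Big|\sum_{k\le m}w_{k,m}\Delta'_k\Big|+\frac1{ma^2}\sum_{v\le m}\ \sum_{\substack{k,l\preceq v\\k\ne l}}|\Delta'_k\Delta'_l|. \tag{15}$$
The last term has mean $O(u^4/T^2)$, so it is $o(1/T)$ almost surely.

**Step 2: nonnegative sums.** We claim that if $\chi_T\ge0$ and $\mathbb E\chi_T(\Delta)\le C$, then almost surely
$$\sum_{k\le m}w_{k,m}\chi_T(\Delta_k)=o(\psi(T)).$$

Fix $\varepsilon>0$, and put $y=\varepsilon\psi(T)$ and $\xi_k=w_{k,m}\chi_T(\Delta_k)/y$. For every $\lambda\ge0$ we have $\sum_k\min(1,2\lambda^2/k^2)\le C\lambda$. With (4) and independence, this gives
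$$\sum_k\mathbb E\min(1,\xi_k^2)\le C/y.$$
This bounds both $\mathbb P(\max_k\xi_k>1)$ and the expected variance of $\sum_k\min(1,\xi_k)$ given the tree. The conditional mean of that sum is at most $CL_m/y$. By Chebyshev's inequality,
$$\mathbb P\Big(\sum_kw_{k,m}\chi_T(\Delta_k)>CL_m+y\Big)\le C/y.$$
Borel–Cantelli proves the claim.

The choice $\chi_T(x)=T\min(1,x^2/a^2)$ handles the first term of (15). If $\kappa<1$, the choice $\chi_T(x)=T\min(1,|x|/a)$ handles the second.

**Step 3: the second term when $\kappa=1$.** Now $a=T$, and we need $\sum_{k\le m}w_{k,m}\Delta'_k=o(\psi(T))$. Split the sum at $K=\lfloor T/\psi(T)\rfloor$.

Given the tree, the sum over $k>K$ has mean $O(L_m)$, by (12). Its expected conditional variance is at most $CT/K\le C\psi(T)$. By Chebyshev and Borel–Cantelli, this sum is $o(\psi(T))$ almost surely.

The probability that $\Delta'_k\ne\Delta_k$ for some $k\le K$ is at most $C/\psi(T)$, which is summable. Also, by (4),
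$$\mathbb E\sum_{k\le K}|w_{k,m}-w_k|\,|\Delta'_k|\le T^2m^{-1/2}=1/T.$$
It therefore suffices to show that $\sum_{k\le K}w_k\Delta_k=o(\psi(K))$.

The numbers $c_k=w_k/\psi(k)$ are almost surely summable, since $\mathbb Ew_k=1/k$. Given the tree, (12) with $t=1/c_k$ shows that the $k$th term in each of Kolmogorov's three series for $\sum c_k\Delta_k$ is $O(c_k)$. So $\sum c_k\Delta_k$ converges almost surely. Kronecker's lemma finishes the proof of (14).

### The divergent case

We may replace $\psi$ by $\max(\psi,\log)$. Indeed, $\sum_i\min(1/\psi(2^i),1/i)$ still diverges, by Cauchy's condensation test.

**Step 1: distant balls force a discrepancy.** Let $f(x)=\big(\sin(x/a)/(x/a)\big)^2$. Let $\mathcal B$ be the space of $L^1$ functions whose Fourier transform is supported in $[-2/a,2/a]$. Then $f'\in\mathcal B$ and $\|f'\|_{L^1}\le C$.

By Bernstein's inequality for band-limited functions, differentiation has norm at most $2/a$ on $\mathcal B$. By (13), $\mathcal L$ acts on $\mathcal B$ with norm at most $C/T$. Thus for $0\le s\le T$, the function $\tilde f=e^{-s\mathcal L}f$ satisfies $\|\tilde f'\|_{L^1}\le C$.

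For a signed measure $\eta$ of mass zero, integration by parts now gives
$$|\eta(f)|=|(\eta*P_s)(\tilde f)|\le C\|\eta*P_s\|.$$
Take $\eta=M_m-P_u$. By (13), $P_u(f)\ge1-Cu/T$. On the other hand, $M_m(f)\le1-cM_m\{|x|>a\}$. With (11), almost surely for all large $T$,
$$D_{\lfloor e^T\rfloor}\ge c\,M_m\{|x|>a\}-C(\log T)/T. \tag{16}$$

**Step 2: distant families occur infinitely often.** Fix $\lambda\ge1$. Let $T_k$ be the least power of 2 that is at least $\lambda k\psi(k^2)$. Divergence of the integral gives $\sum_k1/T_k=\infty$. The sum still diverges over $\mathcal K=\{k:T_k\le k^2\}$, because $\sum k^{-2}<\infty$.

For large $k\in\mathcal K$, take $T=T_k$ and the corresponding $m$ and $a$. Then
$$1/k\ge\lambda\psi(T)/T. \tag{17}$$

Distinguish whether the parent of $k$ lies in $[-3a,3a]$. By (12),
$$\mathbb P(|X_k|>2a\mid\mathcal F_{k-1})\ge\min\{\mathbb P(|\Delta|>5a),\ \mathbb P(|\Delta|<a)\}\ge c/T_k.$$
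By the conditional Borel–Cantelli lemma, almost surely $|X_k|>2a$ for infinitely many $k\in\mathcal K$.

Let $\rho_k$ be the proportion of balls $v\le m$ with $k\preceq v$ and $|X_v-X_k|\le a$. It is independent of $\mathcal F_k$. Each $j>k$ descends from $k$ with probability $1/k$, independently of $w_{j,m}$ and $\Delta_j$. Hence
$$\mathbb E(w_{k,m}-\rho_k)\le\frac{H_m}k\,\mathbb E\min(1,|\Delta|/a)=o(1/k).$$
So $\mathbb E\rho_k\ge1/(2k)$ for large $k$, while $\mathbb E\rho_k^2\le2/k^2$. The Paley–Zygmund inequality gives $\mathbb P(\rho_k\ge1/(4k))\ge1/32$.

Let $B_k=\{|X_k|>2a,\ \rho_k\ge1/(4k)\}$. We have shown that, almost surely, $\mathbb P(B_k\mid\mathcal F_k)\ge1/32$ for infinitely many $k\in\mathcal K$. By Lévy's zero–one law, every tail union of the $B_k$ has probability one. So infinitely many $B_k$ occur.

On $B_k$, (17) gives $M_m\{|x|>a\}\ge\lambda\psi(T)/(4T)$. Since $\psi\ge\log$, (16) implies
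$$\limsup_n\frac{D_n\log n}{\psi(\log n)}\ge\frac{c\lambda}4-C\qquad\text{almost surely},$$
with $c$ and $C$ independent of $\lambda$. Letting $\lambda\to\infty$ completes the proof. ∎
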